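\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gi}{\mathcal{C}^{<\infty}}
\newcommand{\Bd}{\mathcal{B}}
\DeclareMathOperator{\ndeg}{ndeg}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}

\begin{document}

\title{A Short Proof that Maximal Hardy Fields are $\eta_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aschenbrenner, van den Dries, and
van der Hoeven that each countable gap in a Hardy field is filled in a Hardy
field extension. One series and one recursion replace the five constructions
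of the original proof.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
A \emph{Hardy field} is a field of germs at $+\infty$ of differentiable real
functions that contains the derivative of each of its elements. Its nonzero
elements are eventually of constant sign, which makes it an ordered field.
Aschenbrenner, van den Dries, and van der Hoeven conjectured the following
in~\cite{ICM} and proved it in~\cite{FG}:

\begin{theoremA}
If $A<B$ are countable, possibly empty, subsets of a Hardy field $H$, then
some Hardy field extension of $H$ has an element $f$ with $A<f<B$.
\end{theoremA}

\noindent
In Hausdorff's terminology, maximal Hardy fields are $\eta_1$. This is used in
\cite[Section~10]{FG} to show that under the Continuum Hypothesis they are all
isomorphic. The case $B=\emptyset$ goes back, for smooth Hardy fields, to
Sj\"odin~\cite{S}; see also Boshernitzan~\cite{Bo}. Smooth and analytic
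versions of Theorem~A are derived in~\cite{AHF} from the results of~\cite{FG}.

The proof in \cite{FG} runs through Sections~1--6, 8, and~9 of that paper and
builds germs in five ways. Two constructions give pseudolimits; the second
glues infinitely many series by a partition of unity. The other three deal
with the gap at infinity, with ``wide'' gaps, and with gaps ``of type~(b)''.
That these cases suffice rests on a classification of extensions of asymptotic
couples from~\cite{CAC}. Our proof is shorter for three reasons.
\begin{enumerate}
\item A pseudolimit must satisfy estimates for a whole family of derivations.
We observe that an infinitesimal factor absorbs any change of derivation
within this family (Lemma~\ref{absorb}). Only countably many estimates remain,
and a single series meets them, without case distinctions.
\item We take logarithmic derivatives of gaps in the Hardy field itself. One
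inequality, \eqref{key}, shows that iterating this operation gives a
descending sequence of gaps. This replaces the use of~\cite{CAC}.
\item All gaps in this sequence are filled by one recursion, whether or not
the sequence becomes constant. Wide gaps and the gap at infinity need only a
suitable choice of initial data. No smoothing, compositional conjugation, or
bounds by iterated exponentials are involved.
\end{enumerate}

Several ideas are borrowed. Recognizing a pseudolimit by means of Newton
degree is from \cite[Lemma~3.4]{FG}. Summing with cutoffs, as in E.~Borel's
theorem on Taylor series, occurs in \cite[Section~3]{FG}. The recursion in
Section~\ref{sec:fill} is Sj\"odin's, and the barriers and diagonal argument
that control it are adapted from \cite[Section~9]{FG}. Our sequence of gaps is
a counterpart of Case~(b) in \cite[Proposition~4.1]{CAC}. No result of
\cite{FG}, \cite{CAC}, or \cite{S} is assumed.

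As in \cite{FG}, there is one deep input: maximal Hardy fields are
$\omega$-free and newtonian~\cite{TM}. We use it only through
Corollary~\ref{newton}, which is also the starting point of
\cite[Lemma~3.4]{FG}, and we do not simplify its proof. These two properties
hold as well for the field of transseries, which is not $\eta_1$. Apart from
the facts quoted in Section~\ref{sec:prel}, everything is proved below.

\subsection*{Notations and conventions}
Indices $i$, $j$, $k$, $m$, $n$, $N$ lie in $\N=\{0,1,2,\dots\}$. We write
$\Cc^n$ for the ring of germs at $+\infty$ of $n$ times continuously
differentiable real functions, $\Gi:=\bigcap_n\Cc^n$, and $x$ for the germ of
the identity. A germ and a chosen representative share a name. Inequalities
between germs are meant eventually. Moreover, $f\preceq g$ means $f=O(g)$;
$f\prec g$ means that $g$ is eventually nonzero and $f/g\to0$; $f\asymp g$
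means $f\preceq g\preceq f$; and $f\sim g$ means $f-g\prec g$. We put
$f^\dagger:=f'/f$. Operations and relations apply to sets elementwise: thus
$A^\dagger=\{p^\dagger:p\in A\}$, and $A\prec B$ says that $p\prec q$ for all
$p\in A$, $q\in B$.

A \textbf{gap} in an ordered set $S$ is a pair $(C,D)$ of possibly empty sets
with $C<D$ and $C\cup D=S$. It is \textbf{countable} if $C$ has a countable
cofinal subset and $D$ has a countable coinitial subset.

\emph{From now on $H$ is a maximal Hardy field}, with
$H^>:=\{h\in H:h>0\}$ and $H^{>\R}:=\{h\in H:h>\R\}$. By Zorn's lemma it is
enough to prove Theorem~A for such $H$. If no element of $H$ lies strictly
between the countable sets $A<B$, then the downward closure of $A$ and the
upward closure of $B$ form a countable gap in $H$. So our task is to show that
\emph{$H$ has no countable gap}.

\section{Preliminaries on Maximal Hardy Fields}\label{sec:prel}

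\noindent
Here we list what we need from the literature.

\subsection*{Classical facts}
The field $H$ contains $\R$, is real closed, and is closed under
exponentiation and integration; see~\cite{R}. In particular,
$\log(H^>)\subseteq H$ and $(H^>)^\dagger=H$. Each element of $H$ has a limit
in $\R\cup\{\pm\infty\}$. Call $\phi\in H^>$ \textbf{active} if its
antiderivatives tend to $+\infty$; for positive elements this agrees with the
usage in~\cite{ADH}. For $f,g\in H^\times$ and $h\in H$ we have:
\begin{enumerate}
\item[(H1)] if $f\prec g$, then $(g/f)^\dagger$ is active, and so
$f^\dagger<g^\dagger$;
\item[(H2)] if $h\preceq1$ and $\phi$ is active, then $h'\prec\phi$;
\item[(H3)] if $f,g\not\asymp1$, then
$f\preceq g\Leftrightarrow f'\preceq g'$.
\end{enumerate}
Indeed, $\log|g/f|\to+\infty$ in (H1); a failure of (H2) would make $h$
unbounded; and (H3) is l'H\^opital's rule. For any eventually positive
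$f,g\in\Cc^1$ we also have:
\begin{enumerate}
\item[(H4)] if $f^\dagger\le g^\dagger$, then $f/g$ is eventually decreasing,
and so $f\preceq g$.
\end{enumerate}

\begin{lemma}\label{max}
Let $R\supseteq H$ be a differential subring of $\Gi$ whose nonzero elements
are eventually nonzero. Then $R=H$.
\end{lemma}
\begin{proof}
These elements are units of $\Gi$, so the fraction field of $R$ is a Hardy
field extending $H$.
\end{proof}

\subsection*{Newton degree}
By a \textbf{pc-sequence} we mean here a sequence $(a_n)$ in $H$ whose
\textbf{steps} $f_n:=a_{n+1}-a_n$ satisfy $f_0\succ f_1\succ\cdots$. An
element $a\in H$ is a \textbf{pseudolimit} of $(a_n)$ if $a-a_n\sim f_n$ for
all $n$. For such sequences this is the usual notion for the valuation on $H$
with valuation ring $\{h\in H:h\preceq1\}$.

Each active $\phi$ gives a derivation $\delta_\phi\colon u\mapsto u'/\phi$ of
$\Gi$. Rewrite a nonzero differential polynomial $Q\in H\{Y\}$ as a polynomial
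over $H$ in $Y,\delta_\phi Y,\delta_\phi^2Y,\dots$, and take the largest total
degree of a monomial with $\preceq$-maximal coefficient. This number is the
same for all sufficiently small active $\phi$, and is called the \emph{Newton
degree} $\ndeg Q$ of $Q$; see \cite[11.1]{ADH}. We quote three results. The
terms in them that we have not defined are those of~\cite{ADH}, and play no
role afterwards.
\begin{enumerate}
\item[(N1)] Every maximal Hardy field is an $\omega$-free newtonian Liouville
closed $H$-field \cite[Theorem~11.19]{TM}.
\item[(N2)] An $\omega$-free newtonian $H$-field with divisible value group
has no proper immediate differentially algebraic asymptotic extension
\cite[14.0.2]{ADH}.
\item[(N3)] Let $K$ be a Liouville closed $H$-field and $(a_n)$ a pc-sequence
in $K$ with steps $f_n$ and no pseudolimit in $K$. If some nonzero
$P\in K\{Y\}$ satisfies $\ndeg P(a_n+f_nY)\ge1$ for all $n$, then $K$ has a
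proper immediate differentially algebraic asymptotic extension
\cite[11.4.8, 11.4.12]{ADH}.
\end{enumerate}

\begin{cor}\label{newton}
Let $(a_n)$ be a pc-sequence with steps $f_n$ and no pseudolimit in~$H$, and
let $0\ne P\in H\{Y\}$. Then there are $m$, an active $\phi$, and a polynomial
$E\in H[Y_0,\dots,Y_k]$ with all coefficients $\prec1$, such that $P(a_m)\ne0$
and
\[
P(a_m+f_mu)\ =\ P(a_m)\big(1+E(u,\delta_\phi u,\dots,\delta_\phi^ku)\big)
\qquad\text{for all }u\in\Gi .
\]
\end{cor}
\begin{proof}
Since $H$ is real closed, its value group is divisible. So (N1)--(N3) give $m$
with $\ndeg P(a_m+f_mY)=0$. This says that for some active $\phi$ all other
coefficients of the rewritten polynomial are $\prec$ its constant term
$P(a_m)$.
\end{proof}

\section{Constructing Pseudolimits}\label{sec:pc}

\noindent
In this section we prove:

\begin{theorem}\label{pc}
Every pc-sequence $(a_n)$ in $H$ has a pseudolimit in $H$.
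\end{theorem}

\noindent
For active $\phi$, put
\[
\Bd_\phi\ :=\ \{u\in\Gi:\ \delta_\phi^ku\preceq1\text{ for all }k\}.
\]
This is a subring of $\Gi$, closed under $\delta_\phi$. By (H2) it contains
each $h\preceq1$ in $H$. In view of Corollary~\ref{newton} we look for a germ
$y$ with $(y-a_m)/f_m\in\Bd_\phi$ for all $m$ and all active $\phi$. The next
lemma will reduce this to one $\phi$ for each $m$.

\begin{lemma}\label{absorb}
Let $\varepsilon\in H^\times$, $\varepsilon\prec1$, so that
$\theta:=-\varepsilon^\dagger$ is active. Then
$\varepsilon\Bd_\theta\subseteq\Bd_\phi$ for every active $\phi$.
\end{lemma}
\begin{proof}
We may assume $\varepsilon>0$. The set
$J:=\bigcup_{c\in\R,\,c>0}\varepsilon^c\Bd_\theta$ consists of bounded germs,
so it suffices to show $\delta_\phi J\subseteq J$. For real $c>0$ and
$u\in\Bd_\theta$,
\[
\delta_\phi(\varepsilon^{2c}u)\ =\
\varepsilon^c\cdot\frac{\varepsilon^c\theta}{\phi}\cdot(\delta_\theta u-2cu).
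\]
The middle factor equals $-(\varepsilon^c)'/(c\phi)\in H$, which is $\prec1$
by (H2). So the last two factors lie in $\Bd_\theta$.
\end{proof}

\begin{lemma}\label{borel}
Let $(a_n)$ be a pc-sequence with steps $f_n$, and let
$\theta_0,\theta_1,\dots$ be active. Then there is $y\in\Gi$ such that
$(y-a_m)/f_m\in\Bd_{\theta_m}$ for all $m$.
\end{lemma}
\begin{proof}
Write $\delta_m:=\delta_{\theta_m}$, and fix representatives of all $f_m$ and
$\theta_m$. Fix also a smooth $\alpha\colon\R\to\R$ that is $0$ on
$(-\infty,0]$ and $1$ on $[1,\infty)$. Each $\alpha^{(j)}$ is bounded.

Given $n$, take $\ell\in H^{>\R}$ with $\ell'=\min(\theta_0,\dots,\theta_n)$.
For a large real $s$, to be specified, define
\[
g_n(t)\ :=\ \alpha\big(\ell(t)-\ell(s)\big)f_n(t)\quad(t\ge s),
\qquad g_n(t)\ :=\ 0\quad(t<s).
\]
Then $g_n$ is of class $\Cc^n$ on $\R$ and has germ $f_n$. For $m<n$ and
$k\le n$ we have
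\[
\delta_m^k(g_n/f_m)\ =\
\sum_{j\le k}\alpha^{(j)}\big(\ell-\ell(s)\big)\,h_{jkm}
\quad\text{on }[s,\infty),
\]
with functions $h_{jkm}$ that are independent of $s$ and whose germs lie in
$H$ and are~$\prec1$. For $k=0$ this holds since $f_n\prec f_m$. It follows
for larger $k$ by the product and chain rules: if $h\prec1$ in $H$, then
$\delta_mh\prec1$ by (H2), and $h\,\delta_m\ell\prec1$ as
$0<\delta_m\ell\le1$. Hence we can fix $s=s_n\ge n$ so large that
\begin{equation}\label{small}
|\delta_m^k(g_n/f_m)|\ \le\ 2^{-n}\quad\text{on }[s_n,\infty)
\qquad(m<n,\ k\le n).
\end{equation}

Put $y:=a_0+\sum_ng_n$, a locally finite sum. For each $N$ we have
$y=a_N+\sum_{n\ge N}g_n$ as germs, so $y\in\Cc^N$. Thus $y\in\Gi$. Given $m$
and $k$, take $N>m,k$. Then
\[
\delta_m^k\Big(\frac{y-a_m}{f_m}\Big)\ =\
\delta_m^k\Big(\frac{a_N-a_m}{f_m}\Big)
+\sum_{n\ge N}\delta_m^k\Big(\frac{g_n}{f_m}\Big).
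\]
The first term on the right is bounded because $(a_N-a_m)/f_m\preceq1$ in $H$.
The sum is bounded by \eqref{small}, since $g_n$ vanishes to the left of
$s_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pc}]
Suppose $(a_n)$, with steps $f_n$, has no pseudolimit in $H$. Put
$\varepsilon_m:=f_{m+1}/f_m$, and take $y$ as in Lemma~\ref{borel} for
$\theta_0:=1$, $\theta_{m+1}:=-\varepsilon_m^\dagger$. By Lemma~\ref{absorb},
\[
\frac{y-a_m}{f_m}\ =\ 1+\varepsilon_m\,\frac{y-a_{m+1}}{f_{m+1}}\ \in\ \Bd_\phi
\qquad\text{for all $m$ and all active $\phi$.}
\]
So for each nonzero $P\in H\{Y\}$, Corollary~\ref{newton} gives $m$ with
$P(y)\sim P(a_m)\ne0$; in particular, $P(y)$ is eventually nonzero. Then
$y\in H$ by Lemma~\ref{max}, and $P=Y-y$ gives a contradiction.
\end{proof}

\noindent
The following consequence is \cite[Corollary~4.8]{FG}. The proof spells out
the standard argument with the $\lambda$-sequence of \cite[11.5]{ADH}.

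\begin{cor}\label{ci}
No countable subset of $H^{>\R}$ is coinitial in $H^{>\R}$.
\end{cor}
\begin{proof}
Otherwise there is a coinitial sequence $(\ell_n)$ in $H^{>\R}$ with
$\ell_{n+1}\le\log\ell_n$. By (H2) and (H3),
$(1/\ell_n)'\prec\ell_{n+1}'\preceq\ell_n^\dagger$. Hence
$\ell_{n+1}^\dagger\prec\ell_n^\dagger$, and $\rho_n:=\ell_n'/\ell_{n+1}'$
satisfies $\ell_n\preceq\rho_n\prec\ell_n^2$. By (H1),
$\frac12\ell_n^\dagger<\rho_n^\dagger<2\ell_n^\dagger$. So the elements
$-(\ell_n')^\dagger$ form a pc-sequence with steps $\rho_n^\dagger$.

Write a pseudolimit of it as $-(g')^\dagger$ with $g\in H$, $g'>0$, and
subtract a constant from $g$ to get $g\not\asymp1$. For all $n$ we have
$(\ell_n'/g')^\dagger\sim\rho_n^\dagger$, so
$0<(\ell_n'/g')^\dagger<3\ell_n^\dagger$. By (H4),
$1\preceq\ell_n'/g'\preceq\ell_n^3$, that is,
$(\ell_n^{-2})'\preceq g'\preceq\ell_n'$. Then
$\ell_n^{-2}\preceq g\preceq\ell_n$ by (H3). But one of $|g|$, $|g|^{-1/2}$
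lies in $H^{>\R}$ and is therefore $\succ\ell_n$ for some $n$, a
contradiction.
\end{proof}

\section{Derived Gaps}\label{sec:derived}

\noindent
Call a gap $(A,B)$ in $H^>$ \textbf{additive} if $A\prec B$. Both $A$ and $B$
are then closed under multiplication by positive reals. We show here that a
countable gap in $H$ gives rise to a descending sequence of countable additive
gaps.

\subsection*{Centers}
Let $(C,D)$ be a countable gap in $H$ and $a\in H$. Define a sign $\sigma$ and
a set $B^*\subseteq H^>$ by
\[
\sigma:=1,\quad B^*:=D-a\quad\text{if }a\in C;\qquad
\sigma:=-1,\quad B^*:=a-C\quad\text{if }a\in D,
\]
and put $A^*:=H^>\setminus B^*$. So $h\in H^>$ lies in $A^*$ exactly when $a$
and $a+\sigma h$ are on the same side of $(C,D)$. Clearly $(A^*,B^*)$ is a
countable gap in $H^>$. If it is additive, we call $a$ a \textbf{center} of
$(C,D)$. Gaps with a center are known as \emph{ball cuts}, and their relation
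to pc-sequences, used in the next proof, is familiar in valuation theory;
see~\cite{K}.

\begin{lemma}\label{center}
Every countable gap $(C,D)$ in $H$ has a center.
\end{lemma}
\begin{proof}
Take $\xi$ in an ordered field extension of $H$ with $C<\xi<D$. In this
extension let $u\prec v$ mean that $|u|<c|v|$ for all real $c>0$. Suppose
there is no center. Then for each $a\in H$ there are $p\asymp q$ in $H^>$ with
$p<|\xi-a|<q$. So $(\xi-a)/p$ differs from a real number $r$ by an
infinitesimal, and $b:=a+rp\in H$ satisfies $\xi-b\prec\xi-a$.

Let $\{s_0,s_1,\dots\}\subseteq H$ include a cofinal subset of $C$ and a
coinitial subset of~$D$. By the above we can choose $a_0,a_1,\ldots\in H$
recursively such that
\[
\xi-a_{n+1}\ \prec\ \xi-a_n,\qquad \xi-a_{n+1}\ \prec\ \xi-s_n .
\]
Then $a_{n+1}-a_n\sim\xi-a_n$, so $(a_n)$ is a pc-sequence. It has a
pseudolimit $a\in H$ by Theorem~\ref{pc}, and
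$\xi-a\prec\xi-a_{n+1}\prec\xi-s_n$ for all $n$. This is absurd, since
$a\le s_n<\xi$ or $\xi<s_n\le a$ for some $n$.
\end{proof}

\subsection*{Taking logarithmic derivatives}
\emph{In this subsection $(A,B)$ is a countable additive gap.}

\begin{lemma}\label{open}
For each $p\in A$ there is $p_1\in A$ with $p\prec p_1$, and for each $q\in B$
there is $q_1\in B$ with $q_1\prec q$. Moreover, $(A^\dagger,B^\dagger)$ is a
countable gap in $H$.
\end{lemma}
\begin{proof}
If there is no such $p_1$, then $B/p=H^{>\R}$; if there is no such $q_1$, then
$q/A=H^{>\R}$. Both contradict Corollary~\ref{ci}. By (H1) and
$(H^>)^\dagger=H$, the pair $(A^\dagger,B^\dagger)$ is a gap in $H$. If $S$ is
cofinal in $A$, then each $p\in A$ is $\prec$ some element of $S$, so
$S^\dagger$ is cofinal in $A^\dagger$ by (H1). Coinitial subsets of $B$ are
treated likewise.
\end{proof}

\noindent
For each $(A,B)$ we fix a center $a$ of $(A^\dagger,B^\dagger)$, taking $a=0$
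if $B=\emptyset$. It comes with a sign $\sigma$ and a countable additive gap
$(A^*,B^*)$, which we call the \textbf{derived gap} of $(A,B)$. Note that
$B=\emptyset$ gives $B^*=\emptyset$.

\begin{lemma}\label{descend}
The set $A^*$ has an active element. If $A$ has an active element, then:
\begin{enumerate}
\item[(i)] $A^*\subseteq A$;
\item[(ii)] if $A^*=A$, then $\sigma=1$ and $q^\dagger\le a+q$ for all
$q\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Either $a=p^\dagger$ with $p\in A$, or $a=q^\dagger$ with $q\in B$. With $p_1$
or $q_1$ as in Lemma~\ref{open}, the active element $(p_1/p)^\dagger$ or
$(q/q_1)^\dagger$, respectively, lies in $A^*$.

Now let $p\in A$ be active, and let $q\in B$ be arbitrary. In the sum
\[
(q/p)^\dagger\ =\ (q^\dagger-a)+(a-p^\dagger)
\]
one term $b$ lies in $B^*$: the first if $\sigma=1$, the second if
$\sigma=-1$. The other term is $\ge0$ or lies in $-A^*$. Hence
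$(q/p)^\dagger\ge b/2$, and so $(q/p)^\dagger\in B^*$. On the other hand, (H2)
gives $\big(\sqrt{p/q}\,\big)'\prec p$, which says that
\begin{equation}\label{key}
(q/p)^\dagger\ \prec\ \sqrt{pq}.
\end{equation}
Therefore $\sqrt{pq}\in B^*$, and so $q\in B^*$. Thus $B\subseteq B^*$, which
is (i).

If $\sigma=-1$, take $q\in B$ with $q^\dagger=a$. Then
$a-(\sqrt{pq})^\dagger=\frac12(q/p)^\dagger$ lies in $B^*=a-A^\dagger$. Hence
$\sqrt{pq}\in A\cap B^*$, so $A^*\ne A$. If $\sigma=1$, then for all $q\in B$
we have $q^\dagger-a=b\le2(q/p)^\dagger\le q$ by \eqref{key}. This proves
(ii).
\end{proof}

\section{Filling a Sequence of Derived Gaps}\label{sec:fill}

\noindent
\emph{In this section we assume, towards a contradiction, that $H$ has a
countable gap.} Lemma~\ref{center} then provides a countable additive gap. Let
$(A_0,B_0)$ be its derived gap. Recursively, let $(A_{n+1},B_{n+1})$ be the
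derived gap of $(A_n,B_n)$, formed with the center $a_n$ and the sign
$\sigma_n$. By Lemma~\ref{descend}, each $A_n$ has an active element and
$A_0\supseteq A_1\supseteq\cdots$. If $A_n=A_{n+1}$ for some $n$, we discard
the terms before the $n$th. This leaves two possibilities:
\begin{enumerate}
\item[(I)] $A_n\cap B_{n+1}\ne\emptyset$ for all $n$;
\item[(II)] $(A_n,B_n)=(A_0,B_0)$, $a_n=a_0$, and $\sigma_n=1$ for all $n$,
and $q^\dagger\le a_0+q$ for all $q\in B_0$.
\end{enumerate}
If some $B_n$ is empty, then all are, and (II) holds with $a_0=0$. We shall
prove:

\begin{prop}\label{germs}
There are eventually positive $z_0,z_1,\ldots\in\Cc^1$ such that for all $n$,
\[
\textup{(a)}\ \ z_n^\dagger=a_n+\sigma_nz_{n+1},\qquad
\textup{(b)}\ \ A_n\prec z_n\prec B_n,\qquad
\textup{(c)}\ \ z_{n+1}\prec z_n.
\]
\end{prop}

\noindent
Let us first see how this gives the desired contradiction.

\begin{proof}[Proof of Theorem~A]
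By (a) and induction on $k$, all $z_n$ lie in $\Cc^k$ for every $k$, and
$R:=H[z_0,z_1,\dots]$ is a differential subring of $\Gi$. Consider a germ
\[
\mu\ =\ hz_i^{e_i}\cdots z_j^{e_j}\qquad
(h\in H^\times,\ i\le j,\ e_i,\dots,e_j\in\Z,\ e_i\ne0).
\]
By (a) and (c), $\mu^\dagger=g+u$ with $g\in H$ and
$u\sim e_i\sigma_iz_{i+1}$. By (b), either $g\prec z_{i+1}$ or
$g\succ z_{i+1}$. In both cases $\mu^\dagger$ is eventually of constant sign
and $\mu^\dagger\succ A_{i+1}$. As $A_{i+1}$ has an active element,
$\log|\mu|\to\pm\infty$. So $\mu\prec1$ or $\mu\succ1$.

Write a nonzero element of $R$ as a sum of terms with coefficients in
$H^\times$ and distinct monomials in the $z_n$. The quotient of any two of
these terms has the form~$\mu$, so the terms are totally ordered by $\prec$.
The sum is thus $\sim$ its dominant term, and hence is eventually nonzero.
Lemma~\ref{max} now gives $z_0\in H^>=A_0\cup B_0$, contradicting~(b).
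\end{proof}

\noindent
The rest of this section proves Proposition~\ref{germs}.

\subsection*{Barriers}
By recursion on $i$, using Lemma~\ref{open}, we choose a cofinal sequence
$p_{i,0}\prec p_{i,1}\prec\cdots$ in $A_i$ and a coinitial sequence
$q_{i,0}\succ q_{i,1}\succ\cdots$ in $B_i$ such that $q_{i+1,0}\prec q_{i,i}$
and, for all $j$,
\begin{equation}\label{array}
p_{i,j+1}^\dagger\ \le\ a_i+\sigma_ih\ \le\ q_{i,j+1}^\dagger
\qquad\text{for }h=p_{i+1,j}\text{ and }h=q_{i+1,j}.
\end{equation}
If the $B_i$ are empty, we read all $q_{i,j}$ and $q_{i,j}^\dagger$ as
$+\infty$, and upper bounds by these are void, here and below. The choice is
possible because \eqref{array} asks that $h$ lie between
$\sigma_i(p_{i,j+1}^\dagger-a_i)$ and $\sigma_i(q_{i,j+1}^\dagger-a_i)$. One
of these two is in $B_{i+1}$ (or is $+\infty$), and the other is in $A_{i+1}$
or is $\le0$. So \eqref{array} holds once $p_{i+1,j}\in A_{i+1}$ is large
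enough and $q_{i+1,j}\in B_{i+1}$ is small enough.

Put $p_n:=p_{n,n}$ and $q_n:=q_{n,n}$. From (H1) and \eqref{array} with $i=n$,
$j=n+1$ we get
\begin{equation}\label{barrier}
p_n^\dagger\ \le\ a_n+\sigma_nh\ \le\ q_n^\dagger
\qquad\text{for }h=p_{n+1}\text{ and }h=q_{n+1}.
\end{equation}

\begin{lemma}\label{diag}
If $z_0,z_1,\ldots\in\Cc^1$ satisfy \textup{(a)} and $p_n\le z_n\le q_n$ for
all $n$, then they satisfy \textup{(b)} for all $n$.
\end{lemma}
\begin{proof}
It suffices to show $p_{i,j}\le z_i\le q_{i,j}$ for $i\le j$. Fix $j$ and use
downward induction on $i$, the case $i=j$ being given. If the bounds hold for
$i+1\le j$, then (a) and \eqref{array} yield
$p_{i,j+1}^\dagger\le z_i^\dagger\le q_{i,j+1}^\dagger$. So by (H4),
\[
p_{i,j}\ \prec\ p_{i,j+1}\ \preceq\ z_i\ \preceq\ q_{i,j+1}\ \prec\ q_{i,j}.
\qedhere
\]
\end{proof}

\subsection*{Initial data}
Next we find germs $w_n\in\Cc^1$ with $p_n\le w_n\le q_n$ which in case~(II)
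also satisfy
\begin{equation}\label{seed}
w_{n+1}\ \le\ w_n/2,\qquad w_{n+1}^\dagger\ \le\ a_0+w_{n+1}.
\end{equation}
If $B_0\ne\emptyset$, then $w_n:=q_n$ will do.

Suppose $B_0=\emptyset$, so $a_0=0$ and $A_0=H^>$. The germs $1/p_{0,j}$ are
then coinitial in $H^>$. Represent them by continuous functions $h_j>0$ on
$[0,\infty)$, and put
\[
\eta(t)\ :=\ \min_j\big(h_j(t)+\max(j-t,0)\big)\qquad(t\ge0).
\]
This is a form of du Bois-Reymond's diagonal construction
\cite[Chapter~II]{Ha}. Locally only finitely many $j$ matter, so $\eta$ is
continuous and positive. As germs, $\eta\le h$ for all $h\in H^>$; in
particular $\eta\le x^{-2}\le1$. Define $w\in\Cc^1$ by
$1/w(t)=\int_t^\infty\eta(s)\,ds$. Then $w^\dagger=\eta w\le w$. For
$\ell\in H^{>\R}$ we have $\eta\le(-1/\ell)'$, and so $w\ge\ell$. Thus
$w_n:=2^{-n}w$ will do.

\subsection*{The recursion}
Fix representatives of all $a_n$, $p_n$, $q_n$, $w_n$, and choose reals
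$t_0<t_1<\cdots$ tending to $+\infty$ such that for each $n$:
\begin{itemize}
\item on $[t_n,\infty)$ these four functions are of class $\Cc^1$ and
$0<p_n\le w_n\le q_n$;
\item on $[t_{n+1},\infty)$ the inequalities \eqref{barrier} hold pointwise,
and in case~(II) so do the inequalities \eqref{seed}.
\end{itemize}
Define continuous functions $z_n\colon[t_n,\infty)\to(0,\infty)$ by
\[
z_n(t)\ :=\
\begin{cases}
w_n(t)&\text{for }t_n\le t\le t_{n+1},\\[1ex]
w_n(t_{n+1})\exp\displaystyle\int_{t_{n+1}}^t
\big(a_n(s)+\sigma_nz_{n+1}(s)\big)\,ds&\text{for }t\ge t_{n+1}.
\end{cases}
\]
This is not circular: for each $N$ the formula determines
$z_N,z_{N-1},\dots,z_0$ in turn up to time $t_{N+1}$, and the results for
different $N$ agree. The germs $z_n$ lie in $\Cc^1$ and satisfy~(a).

\begin{proof}[Proof of \textup{(b)}]
Fix $N$. We show by downward induction on $n\le N$ that $p_n\le z_n\le q_n$ on
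$[t_n,t_{N+1}]$. On $[t_n,t_{n+1}]$ this holds since $z_n=w_n$ there, which
settles the case $n=N$. For $n<N$, the bounds on $z_{n+1}$ and \eqref{barrier}
give $p_n^\dagger\le z_n^\dagger\le q_n^\dagger$ on $(t_{n+1},t_{N+1})$. On
this interval $z_n/p_n$ increases and $z_n/q_n$ decreases, so the bounds at
$t_{n+1}$ persist. As $N$ is arbitrary, Lemma~\ref{diag} applies.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
In case (I), take $h\in A_n\cap B_{n+1}$; then $z_{n+1}\prec h\prec z_n$
by~(b).

In case (II), put $r_n:=z_{n+1}/z_n$ on $[t_{n+1},\infty)$. From \eqref{seed}
and the recursion we get $r_n(t_{n+1})\le\frac12$ and
\[
r_n^\dagger\ =\
\begin{cases}
w_{n+1}^\dagger-a_0-w_{n+1}\ \le\ 0&\text{on }(t_{n+1},t_{n+2}),\\
(r_{n+1}-1)\,z_{n+1}&\text{on }(t_{n+2},\infty).
\end{cases}
\]
For fixed $N$, downward induction on $n<N$ now shows that $r_n$ is decreasing,
and hence $\le\frac12$, on $[t_{n+1},t_{N+1}]$. So $r_n\le\frac12$ on its whole
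domain, for all $n$. Therefore $r_n^\dagger\le-z_{n+1}/2$ on
$(t_{n+2},\infty)$. By (b), $z_{n+1}$ eventually exceeds an active element, so
$\log r_n\to-\infty$, that is, $z_{n+1}\prec z_n$.
\end{proof}

\noindent
This establishes Proposition~\ref{germs}, and with it Theorem~A.

\end{document}
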